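\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\nexp}{\langle n\rangle}
\newcommand{\Emf}{E_{\mathrm{mf}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Exponentially long coherence of dressed neutral impurities\\ sympathetically cooled by a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that an impurity qubit can stay coherent in an ultracold gas even if all its internal states collide differently with the gas. Continuous fields couple $d$ internal levels such that the qubit is the dressed ground doublet. For repulsive interactions of any strength we prove a bound on the exact many-body Ramsey signal. Up to a thermally activated term, the error rate falls as $\lambda^{d-2}$, where $\lambda<1$ is set by the spread of the coupling constants. The bound holds for an interacting gas of any size, condensed or not, needs no Born or Markov approximation, and extends to a hot impurity that is being cooled. No static dressing guarantees a higher power of the spread. For the density, temperature and 5\% spread of a Cs-Rb experiment, the error rate of the model is below $1\,\mathrm{s}^{-1}$ with four levels and $2\times10^{-4}\,\mathrm{s}^{-1}$ with six, compared to a bare collisional shift of $530\,\mathrm{s}^{-1}$. Coherence-preserving cooling thus requires neither a symmetry nor a coincidence of scattering lengths.
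\end{abstract}
\maketitle

A single atom inside a quantum gas can serve as a local probe \cite{Bouton2020,Adam2022}, and the gas can serve as a refrigerator for the atom. Daley, Fedichev and Zoller proposed to cool qubits in this way without erasing them \cite{Daley2004}. Their scheme requires identical scattering lengths for the two qubit states. These can be enforced by symmetry, using a field-sensitive $m_F=\pm1$ qubit in an $m_F=0$ gas \cite{Daley2004}, or by storing the qubit in a decoupled nuclear spin \cite{Hayes2007}.

Experimentally, Schmidt \textit{et al.} immersed individual Cs atoms in a Rb Bose-Einstein condensate (BEC) and found that a spin echo survives about eight elastic collisions, limited by magnetic noise \cite{Schmidt2018}. They used two states whose scattering lengths happen to be close, $a=648\,a_0$ and $615\,a_0$. Even without technical noise, such a qubit acquires a density-dependent phase, and it irreversibly loses a fraction $\frac12(\delta a/a)^2\approx1.4\times10^{-3}$ of its coherence per collision. Bath-induced decoherence has been measured for the Cs clock states \cite{Adam2022} and for a trapped ion \cite{Ratschbacher2013}.

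Several general methods of protection are known. Dressing fields can cancel inhomogeneous shifts to first order \cite{Finkelstein2021} and reshape the noise acting on a multilevel sensor \cite{Gorecki2026}. Codes that match the moments of a noise operator correct dephasing to high order, using active recovery \cite{Layden2020}. Passive protection follows if the code is the gapped ground space of a Hamiltonian \cite{Jordan2006}. However, the bounds known to us for this method assume weak coupling \cite{Marvian2016}, a Markovian bath \cite{Lidar2019}, or a coupling operator of bounded norm \cite{Bookatz2015,Marvian2015}. They do not control the exact dynamics in a Bose gas, where the norm of the density operator grows with the atom number.

Here, we combine the moment matching of Ref.~\cite{Layden2020} with an energy gap and treat the resulting many-body problem without expansion. First, we prove that the total bath-induced error, phase shift and loss of contrast together, decreases exponentially with the number of internal levels. The key is that a repulsive interaction is a positive operator, which replaces the assumption of a small norm. Second, we show that the result is optimal among static dressings, up to a factor that depends only on the number of levels and the ratio of the extreme couplings. Third, we solve the binary collision for zero-range interactions of either sign and find that the cooling collisions remain while the dephasing disappears.

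The impurity has internal levels $\ket{j}$, $j=1,\dots,d$, with distinct coupling constants $0<g_-=g_1<\dots<g_d=g_+$ and spread $\delta g=g_+-g_-$. In the rotating frame of the dressing fields, the Hamiltonian is
\begin{equation}
H=H_B+\hat g\,\hat n+\Delta\,Q,\qquad \hat g=\sum_j g_j\ket{j}\!\bra{j}.
\label{eq:H}
\end{equation}
Here $H_B$ contains the gas, its interactions, and the motion of the impurity in a state-independent trap. The operator $\hat n=\sum_b\varphi(\mathbf r_b-\mathbf r)$ is the gas density at the impurity position $\mathbf r$, with a normalized potential shape $\varphi\ge0$. We use only $\hat n\ge0$, and $H_B$ is arbitrary. Collisions are assumed to conserve $j$, as for Cs in $F=3$ when a Rb bath in $m_F=1$ closes the spin-exchange channel \cite{Schmidt2018}. The last term, with $Q=1-\ket{\bar0}\!\bra{\bar0}-\ket{\bar1}\!\bra{\bar1}$, places all other dressed states an energy $\Delta$ above the qubit. We write $\nexp$ for the thermal average of $\hat n$ under $H_B$ at temperature $T$, which is the unperturbed density overlap, and $\Emf=g_+\nexp$ for the mean-field energy.

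The qubit states occupy disjoint sets of levels and obey
\begin{equation}
\bra{\bar0}\hat g^k\ket{\bar0}=\bra{\bar1}\hat g^k\ket{\bar1},\qquad k=0,\dots,2r,
\label{eq:moments}
\end{equation}
with $r\ge1$. For $d=2r+2$ and any $g_j$, a solution is
\begin{equation}
\begin{gathered}
\ket{\bar0}=\sum_{j\,\mathrm{odd}}\sqrt{p_j}\ket j,\qquad
\ket{\bar1}=\sum_{j\,\mathrm{even}}\sqrt{p_j}\ket j,\\
p_j=\frac{\M}{|N_j|},\quad N_j=\prod_{i\ne j}(g_j-g_i),\quad
\frac{2}{\M}=\sum_j\frac1{|N_j|}.
\end{gathered}
\label{eq:code}
\end{equation}
For $d=4$ two continuous fields suffice. They couple the pairs $(j,j+2)$ with Rabi frequencies $2\Delta\sqrt{p_jp_{j+2}}/\hbar$ and detunings $\Delta(p_j-p_{j+2})/\hbar$.

The protection is best seen in the basis $\ket{L,\ell}$ obtained by orthonormalizing $\ket{\bar L},\hat g\ket{\bar L},\hat g^2\ket{\bar L},\dots$ for $L=0,1$. These states form two ladders, on which $\hat g$ moves the impurity by at most one rung $\ell$. By Eq.~(\ref{eq:moments}), the ladders are identical below rung $r$. To learn the value of $L$, the gas has to lift the impurity to that rung. For $\Delta\gg k_BT$ it can do so only virtually, and we show that the amplitude is suppressed by
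\begin{equation}
\zeta=2\sqrt{\frac{g_+}{g_-}}\,\lambda^{r},\qquad
\lambda=\frac{\sqrt{g_+}-\sqrt{g_-}}{\sqrt{g_+}+\sqrt{g_-}}<1 .
\label{eq:zeta}
\end{equation}

We consider the sequence of Ref.~\cite{Schmidt2018}, without the echo pulse. The label $L$ is conserved, so $H$ splits into blocks $H_0$ and $H_1$. The impurity first thermalizes with the gas on ladder 0, giving $\rho\propto e^{-H_0/k_BT}$. It may then be heated by a unitary $U$ within this block. An ideal pulse writes the qubit by coupling equal rungs through $\Sigma=\sum_{\ell\le r}\ket{1,\ell}\!\bra{0,\ell}$, and a second pulse reads it after a time $t$. The qubit is thus stored in the subsystem $L$ \cite{Knill2000}. Its populations are constant, and its coherence is multiplied by
\begin{equation}
\nu(t)=\tr\!\left[U\rho U^\dagger e^{iH_0t/\hbar}\,\Sigma^\dagger e^{-iH_1t/\hbar}\,\Sigma\right].
\label{eq:nu}
\end{equation}
The error $|1-\nu|$ includes both the phase and the visibility of the Ramsey fringe.

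Our main result concerns the thermalized impurity, $U=1$, with the states (\ref{eq:code}). For every $H_B$, every $\hat n\ge0$ and all $T,t>0$ (see appendix),
\begin{equation}
|1-\nu(t)|\le\frac{\pi t}{2\hbar}\,\eta\,(1+2\sqrt\eta)
\left(\zeta\sqrt{\Emf}+\sqrt\theta\right)^2,
\label{eq:main}
\end{equation}
where $\eta=\delta g/g_-$ and
\begin{equation}
\theta=d\,k_BT\exp\!\left(-\frac{\Delta-\Emf-\pi\hbar/t}{k_BT}\right).
\label{eq:theta}
\end{equation}
The gas enters only through $\nexp$ and $T$. Apart from a prefactor independent of $d$, the bare shift $\delta g\nexp/\hbar$ is reduced by $\lambda^{d-2}$, and this reduced rate bounds all decoherence processes contained in Eq.~(\ref{eq:H}). A gap that grows linearly with $d$ keeps $\theta$ below $\zeta^2\Emf$.

Table~\ref{tab} evaluates the bound for the parameters of Ref.~\cite{Schmidt2018}, assuming that all $d$ levels lie within the interval spanned by its qubit. With four levels, the total error per collision time is ten times smaller than the irreversible error of the bare qubit. With six levels it is about $6\times10^4$ times smaller. A small spread is not essential: for $g_+=2g_-$, each additional pair of levels still reduces $\zeta^2$ by a factor of 34.

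\begin{table}[t]
\caption{Bath-induced error for $\nexp=4.0\times10^{13}\,\mathrm{cm}^{-3}$, $T=300\,$nK, scattering lengths between $615\,a_0$ and $648\,a_0$, and collision time $\tau_{\mathrm{el}}=140\,\mu$s. The last two rows are upper bounds from Eq.~(\ref{eq:main}), for $\Delta=h\times200\,$kHz and $t\ge1\,$ms.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & rate ($\mathrm{s}^{-1}$) & per $\tau_{\mathrm{el}}$\\
\hline
bare qubit, phase shift & $530$ & $7.4\times10^{-2}$\\
bare qubit, irreversible & $10$ & $1.4\times10^{-3}$\\
$d=4$, total & $0.93$ & $1.3\times10^{-4}$\\
$d=6$, total & $1.6\times10^{-4}$ & $2.3\times10^{-8}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Next, we turn to the cooling of a hot impurity. Let $U$ be arbitrary, possibly random, and let $w$ be the work done in the preparation of branch $L$. It is the difference between a measurement of $H_L$ after the preparation and a measurement of $H_0$ before it \cite{Tasaki2000}. Let $n_L$ be the supremum of the mean density $\langle\hat n\rangle$ along the evolution of that branch, continued to all real times. For any energy $W$,
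\begin{equation}
\begin{gathered}
|1-\nu(t)|\le\frac{\pi^2t}{4\hbar}\,\delta g\,R_0R_1,\\
R_L=\min\left\{\sqrt{n_L},\ \zeta\sqrt{n_L}+\sqrt{\Theta_L/g_-}\right\},\\
\Theta_L=\big\langle(w-W)_+\big\rangle_L+\theta\,e^{W/k_BT-1},
\end{gathered}
\label{eq:hot}
\end{equation}
with $(x)_+=\max(x,0)$. If the preparation supplies at most $W$, and $\Delta-W-\Emf\gg k_BT$, the suppression by $\lambda^{2r}$ therefore holds throughout the relaxation, up to the activated term. If only the heating step is known to supply at most $W$, the factor $R_0$ alone guarantees a suppression by $\lambda^r$.

Equation~(\ref{eq:hot}) also covers a qubit that is insensitive to magnetic fields. One additional level, $d=2r+3$, always allows Eq.~(\ref{eq:moments}) to be met together with equal magnetic moments of $\ket{\bar0}$ and $\ket{\bar1}$. Seven levels, the number in the Cs $F=3$ manifold, thus give $r=2$ and remove to first order the noise that limited Ref.~\cite{Schmidt2018}.

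One may ask whether other dressing fields can do better. For the states (\ref{eq:code}), the product $\eta\zeta^2$ in Eq.~(\ref{eq:main}) can be sharpened to $\M/g_-^{d-1}$ when $\theta\to0$. Conversely, replace $\Delta Q$ by any Hamiltonian on the same $d$ levels with a doubly degenerate ground state. Then there is a zero-temperature bath of the form (\ref{eq:H}) in which this doublet precesses at a rate $\Omega$ with
\begin{equation}
\lim_{\nexp\to0}\frac{\hbar\Omega}{\nexp}\ge\frac{\M}{4\,(12g_+)^{d-2}} .
\label{eq:lower}
\end{equation}
The same quantity $\M$ therefore controls both bounds. At fixed relative spacing of the $g_j$ it scales as $\delta g^{\,d-1}$, so this is the best power that a static dressing can guarantee for all baths.

Finally, real atomic potentials are attractive at long range and support bound states, which Eq.~(\ref{eq:H}) omits. We therefore also treat binary collisions with zero-range interactions and distinct scattering lengths $a_j$ of a common sign. Let $\kappa_0=\sqrt{2\mu\Delta}/\hbar$, with reduced mass $\mu$, lie outside the interval spanned by the $1/a_j$. We choose the states (\ref{eq:code}) with the $g_j$ replaced by the ordered values $\tilde a_j=a_j/(1-\kappa_0a_j)$. The exact scattering amplitudes then satisfy
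\begin{equation}
f_1(k)-f_0(k)=O\big(k^{2(d-2)}\big),
\label{eq:amp}
\end{equation}
and their common scattering length lies between the smallest and the largest $a_j$. The low-energy elastic cross section, which drives the cooling, is retained. In a thermal gas, the coherence lost per collision vanishes as $T^{2d-4}$ instead of approaching $\frac12(\delta a/a)^2$.

Concluding, we have proved that dressing an impurity makes its coherence time in a repulsive quantum gas grow exponentially with the number of internal levels. The numbers in Table~\ref{tab} refer to the model (\ref{eq:H}) and are not a prediction for a specific set of Cs levels. Such a prediction needs a coupled-channel calculation that includes virtual spin exchange and the shallow Cs-Rb bound states \cite{Schmidt2019}. Atom loss, drive noise and corrections to the rotating-wave approximation are not included. Moreover, errors $\delta p_j$ in the weights restore a mean-field shift of up to $\frac12\sum_j|\delta p_j|\,\delta g\nexp/\hbar$. We expect such effects, rather than elastic collisions, to limit an experiment. The four-level scheme, which needs only two fields, offers a direct first test.

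\section{Appendix}

In the derivations we set $\hbar=k_B=1$. We represent $H_B$ and $\hat n$ in a finite basis, for example a fixed number of atoms on a grid. No constant depends on this basis, so the bounds carry over to any continuum or thermodynamic limit in which the quantities involved converge.

\subsection{Dressed states and Ramsey signal}

\textbf{Weights.} By Lagrange interpolation, $\sum_jg_j^k/N_j$ vanishes for $k\le d-2$ and equals 1 for $k=d-1$. For even $d$, the sign of $N_j$ is $(-1)^j$. Hence the states (\ref{eq:code}) are normalized, obey Eq.~(\ref{eq:moments}), and satisfy
\begin{equation}
\bra{\bar1}\hat g^{d-1}\ket{\bar1}-\bra{\bar0}\hat g^{d-1}\ket{\bar0}=\M .
\label{eq:M}
\end{equation}

For $d=2r+3$ levels with magnetic moments $m_j$, consider the equations $\sum_jc_jg_j^k=0$ for $k\le2r$ and $\sum_jc_jm_j=0$. These $2r+2$ equations have a real solution $c\ne0$. Its positive and negative parts, after a common normalization, give the weights of the two qubit states. Each state occupies at least $r+1$ levels. Otherwise the product $\prod_j(\hat g-g_j)^2$ over its levels would have degree at most $2r$, with zero mean in this state and positive mean in the other. We call the state with fewer levels $\ket{\bar0}$. In both constructions, ladder 0 thus has exactly $r+1$ rungs and $\Sigma$ is an isometry.

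\textbf{Ladder.} In the Lanczos basis $\ket{L,\ell}$ \cite{Saad2003}, $\hat g$ is a tridiagonal matrix $J_L$ with spectrum in $[g_-,g_+]$. We choose signs such that $(J_L)_{\ell-1,\ell}=-b_\ell<0$. The element $b_\ell$ depends only on the moments of $\hat g$ up to order $2\ell$, and $(J_L)_{\ell\ell}$ on those up to order $2\ell+1$. Therefore $J_0$ and $J_1$ agree in all rows and columns with $\ell<r$. With $\Pi$ the projector on the rungs $\ell\ge r$, it follows that
\begin{equation}
C\equiv J_0\Sigma^\dagger-\Sigma^\dagger J_1=\Pi\,C\,\Pi,\qquad\epsilon\equiv\|C\|\le\delta g .
\end{equation}
The norm bound is obtained by subtracting $(g_++g_-)/2$ from both $J_L$.

For the states (\ref{eq:code}) we identify the two ladders through $\Sigma$. They differ only in the last diagonal element, and $\tr J_1-\tr J_0=\sum_j(-1)^jg_j>0$. Thus
\begin{equation}
H_1=H_0+\epsilon\,\Pi\,\hat n\ \ge\ H_0 .
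\label{eq:H1}
\end{equation}

\textbf{Ramsey signal.} We use the scalar product $(X,Y)=\tr X^\dagger Y$ and the normalized amplitudes
\begin{equation}
\begin{aligned}
\Psi_0(s)&=e^{-iH_0s}\,U\rho^{1/2}e^{iH_0s},\\
\Psi_1(s)&=e^{-iH_1s}\,\Sigma U\rho^{1/2}e^{iH_0s}.
\end{aligned}
\end{equation}
Then $\nu=(\Psi_0,\Sigma^\dagger\Psi_1)$, $\nu(0)=1$ and $\dot\nu=i(\Psi_0,C\hat n\Psi_1)$. Since $\hat n\ge0$, the Cauchy-Schwarz inequality gives
\begin{equation}
|1-\nu(t)|\le\epsilon\int_0^t\!\sqrt{v_0v_1}\,ds,\quad v_L=(\Psi_L,\Pi\hat n\Psi_L).
\label{eq:CS}
\end{equation}

\subsection{Density overlap on the upper rungs}

\textbf{Time average.} An overline denotes the average over all real $s$ with weight $\chi^2$, where
\begin{equation}
\chi(s)=\frac1{\sqrt t}\,\frac{\sin[\pi(s/t-1/2)]}{\pi(s/t-1/2)} .
\end{equation}
This window has $\int\chi^2ds=1$, contains only frequencies $|\omega|\le\pi/t$, and obeys $\chi^2\ge4/(\pi^2t)$ on $[0,t]$. Hence
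\begin{equation}
\int_0^tv_L\,ds\le\frac{\pi^2t}{4}\,\overline{v_L}.
\label{eq:window}
\end{equation}
For random $U$, all averages also run over $U$. The aim of this section is to prove
\begin{equation}
\sqrt{\overline{v_L}}\le\zeta\sqrt{n_L}+\sqrt{\Theta_L/g_-}.
\label{eq:lemma}
\end{equation}
Together with $v_L\le n_L$, Eqs.~(\ref{eq:CS})--(\ref{eq:lemma}) yield Eq.~(\ref{eq:hot}).

\textbf{Energy balance.} We fix $L$, drop this index, and write $\psi_\ell=\bra{L,\ell}\Psi$. For $\ell\ge1$,
\begin{equation}
i\dot\psi_\ell=(H_B+\Delta)\psi_\ell-\psi_\ell H_0+\hat n\sum_{\ell'}J_{\ell\ell'}\psi_{\ell'} .
\label{eq:eom}
\end{equation}
We subtract $W'\psi_\ell$ on both sides, with $W'=W+\pi/t$, take the real part of the scalar product with $\psi_\ell$, and average over time. Three terms have to be estimated.

First, the left side is controlled by the work. In the eigenbases of $H_L$ and $H_0$ one has $\Psi(s)=\sum_we^{-iws}\Psi^{(w)}$. The $\Psi^{(w)}$ are mutually orthogonal, and their squared norms are the probabilities of the work values $w$. Let $\sigma_\ell(\omega)\ge0$ be the squared norm of $(2\pi)^{-1/2}\int e^{i\omega s}\chi\psi_\ell\,ds$. Because $\chi$ is real, its derivative drops out of $\mathrm{Re}(\chi\psi_\ell,i\partial_s(\chi\psi_\ell))$. Parseval's theorem then gives
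\begin{equation}
\overline{\mathrm{Re}(\psi_\ell,i\dot\psi_\ell-W'\psi_\ell)}
=\int(\omega-W')\,\sigma_\ell\,d\omega\le\xi_\ell ,
\end{equation}
where $\xi_\ell=\int(\omega-W')_+\sigma_\ell\,d\omega$. By orthogonality, $\sum_{\ell\ge0}\sigma_\ell$ is the work distribution convolved with the power spectrum of $\chi$. The latter is supported in $|\omega|\le\pi/t$, so $\sum_\ell\xi_\ell\le\langle(w-W)_+\rangle$.

Second, a thermal gas can rarely supply the gap energy. The following estimate is a form of the energy-entropy balance of Gibbs states \cite{Sewell1977}. At each time $\psi_\ell=A\rho^{1/2}$, where $A$ has operator norm at most 1. Let $E_k$ and $\varepsilon_m$ be the eigenvalues of $H_0$ and $H_B$, with partition functions $Z_0$ and $Z_B$. Then
\begin{multline}
\big(\psi_\ell,(H_B+\Delta-W')\psi_\ell-\psi_\ell H_0\big)\\
=\frac1{Z_0}\sum_{m,k}|A_{mk}|^2e^{-E_k/T}(\varepsilon_m+\Delta-W'-E_k)\\
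\ge-\frac Te\,\frac{Z_B}{Z_0}\,e^{-(\Delta-W')/T}.
\end{multline}
We used $ye^{-y/T}\le T/e$ for $y=E_k-\varepsilon_m-\Delta+W'$, and $\sum_k|A_{mk}|^2\le1$. Let $Z_f\ge Z_B$ be the partition function of $H_f=H_B+\Delta Q$ on ladder 0. Its Gibbs state is a product state, so the Gibbs-Bogoliubov inequality gives
\begin{equation}
T\ln(Z_f/Z_0)\le\langle J_0\hat n\rangle_f\le\Emf ,
\label{eq:GB}
\end{equation}
and therefore $Z_B/Z_0\le e^{\Emf/T}$.

Third, define $x_\ell\ge0$ by $x_\ell^2=\overline{(\psi_\ell,\hat n\psi_\ell)}$. The off-diagonal elements of $J$ are nonpositive. By the Cauchy-Schwarz inequality, the last term of Eq.~(\ref{eq:eom}) contributes at least $x_\ell(Jx)_\ell$. Combining the three estimates, we obtain for $\ell\ge1$
\begin{equation}
x_\ell\,(Jx)_\ell\le\theta_\ell\equiv\xi_\ell+\frac Te\,e^{-(\Delta-W'-\Emf)/T}.
\label{eq:rung}
\end{equation}
A ladder has fewer than $d$ rungs, so $\sum_{\ell\ge1}\theta_\ell\le\Theta$.

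\textbf{Decay along the ladder.} The matrix $J^{-1}=g_+^{-1}\sum_{k\ge0}(1-J/g_+)^k$ has nonnegative entries. Let $e_0$ be the unit vector on rung 0 and $u=J^{-1}e_0/(J^{-1})_{00}$. Then $u_\ell\ge0$, $u_0=1$, and $(Ju)_\ell=0$ for $\ell\ge1$.

Put $y=x-x_0u$. This vector has $y_0=0$, $y_\ell\le x_\ell$, and $(Jy)_\ell=(Jx)_\ell$ for $\ell\ge1$. Wherever $y_\ell>0$, we have $y_\ell(Jy)_\ell\le\theta_\ell$. This is trivial if $(Jy)_\ell\le0$ and follows from Eq.~(\ref{eq:rung}) otherwise. Split $y=y^+-y^-$ into its positive and negative parts. Their supports are disjoint, so $y^+\!\cdot Jy^-\le0$, and
\begin{equation}
g_-|y^+|^2\le y^+\!\cdot Jy^+\le y^+\!\cdot Jy\le\Theta .
\end{equation}
Since $0\le x\le x_0u+y^+$ componentwise and $x_0^2\le n_L$,
\begin{equation}
\sqrt{\overline{v_L}}=|\Pi x|\le|\Pi u|\sqrt{n_L}+\sqrt{\Theta_L/g_-}.
\label{eq:Piu}
\end{equation}

It remains to bound $|\Pi u|$, for which we use the polynomial argument of the conjugate-gradient method \cite{Saad2003}. Let $q$ be a polynomial of degree $r$ with $q(0)=1$. Because $Ju\propto e_0$, the vector $u-q(J)u$ is a combination of $e_0,\dots,J^{r-1}e_0$, which $\Pi$ annihilates. The shifted Chebyshev polynomial obeys $|q|\le2\lambda^r$ on $[g_-,g_+]$, so $|\Pi u|=|\Pi q(J)u|\le2\lambda^r|u|$. Furthermore, $g_-|u|^2\le u\cdot Ju=1/(J^{-1})_{00}\le g_+$. Thus $|\Pi u|\le\zeta$, which proves Eq.~(\ref{eq:lemma}).

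\subsection{Thermalized impurity}

We now take $U=1$ and the states (\ref{eq:code}). We choose $W=T$, so that $\Theta_L=\langle(w-T)_+\rangle_L+\theta$, and set $\eta'=\epsilon/g_-\le\eta$. Equation~(\ref{eq:lemma}) also holds with $\zeta$ replaced by 1, so we may assume $\zeta\le1$.

\textbf{Density.} The state $\Psi_L\Psi_L^\dagger$ has the entropy $S$ of $\rho$ at all times. Its energy is $\langle H_L\rangle=TS-T\ln Z_0+\langle w\rangle_L$. The Gibbs variational principle gives $\langle H_f\rangle\ge TS-T\ln Z_f$. Subtracting the two relations and using $H_L-H_f\ge g_-\hat n$ with Eq.~(\ref{eq:GB}), we find
\begin{equation}
g_-n_L\le\Emf+\langle w\rangle_L .
\end{equation}

\textbf{Work of the pulse.} Branch 0 is stationary and has $w=0$. Equation~(\ref{eq:lemma}) gives
\begin{equation}
g_-v_0\le\mathcal E\equiv\big(\zeta\sqrt{\Emf}+\sqrt\theta\big)^2 .
\end{equation}
Branch 1 undergoes the quench $H_0\to H_1$. By Eq.~(\ref{eq:H1}), $\langle w\rangle_1=\epsilon v_0\le\eta'\mathcal E$. The Jarzynski equality \cite{Tasaki2000} and $H_1\ge H_0$ give $\langle e^{-w/T}\rangle_1=Z_1/Z_0\le1$. For all real $w$ one has $(w-T)_+\le w-T+Te^{-w/T}$. Hence $\langle(w-T)_+\rangle_1\le\eta'\mathcal E$, and Eq.~(\ref{eq:lemma}) yields
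\begin{equation}
\begin{aligned}
\sqrt{g_-\overline{v_1}}&\le\zeta\sqrt{\Emf+\eta'\mathcal E}+\sqrt{\theta+\eta'\mathcal E}\\
&\le\big(1+2\sqrt{\eta'}\big)\sqrt{\mathcal E}.
\end{aligned}
\end{equation}
By Eq.~(\ref{eq:window}) and the Cauchy-Schwarz inequality, $\int_0^t\sqrt{v_1}\,ds\le(\pi t/2)\sqrt{\overline{v_1}}$. Equation~(\ref{eq:CS}) becomes
\begin{equation}
|1-\nu(t)|\le\frac{\pi t}{2}\,\eta'\big(1+2\sqrt{\eta'}\big)\,\mathcal E ,
\label{eq:final}
\end{equation}
which implies Eq.~(\ref{eq:main}).

\subsection{Limit for arbitrary dressing}

\textbf{Upper bound.} For the states (\ref{eq:code}), $|\Pi u|=u_r$. Let $J'$ be $J$ with rung 0 removed. Cramer's rule gives $u_r=b_1\cdots b_r/\det J'\le b_1\cdots b_r/g_-^r$ on both ladders. By Eq.~(\ref{eq:Piu}), this number can be used in place of $\zeta$. In the expansion of $(J^{2r+1})_{00}$ in paths on the ladder, exactly one path contains $J_{rr}$, so Eq.~(\ref{eq:M}) reads $\M=\epsilon\,(b_1\cdots b_r)^2$. Therefore $\eta'\zeta^2$ in Eq.~(\ref{eq:final}) can be replaced by $\M/g_-^{d-1}$.

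\textbf{Lower bound.} Let $D$ be any dressing Hamiltonian with a doubly degenerate ground state, projector $P$ and Pauli operators $\vec\sigma$. Consider a bath with two states, $H_B=E\ket e\!\bra e$, and $\hat n=\ket\phi\!\bra\phi$, where $\ket\phi=\sqrt{\nexp}\ket o+\sqrt{zE}\ket e$ and $z\ge0$. Eliminating $\ket e$ gives the low-energy Hamiltonian $D+\nexp\,\hat g/(1+z\hat g)$ in the limit $E\to\infty$. To first order in $\nexp$, the doublet splits by $\nexp|\vec G(z)|$, with
\begin{equation}
\vec G(z)=\sum_j\frac{g_j\,\vec c_j}{1+zg_j},\qquad\vec c_j=\bra j\vec\sigma\ket j .
\end{equation}
Here $\sum_j\vec c_j=0$ and $\sum_j|\vec c_j|=\sum_j\bra jP\ket j=2$.

The first sum rule makes $\vec K(z)=\vec G(z)\prod_i(1+zg_i)$ a polynomial of degree at most $d-2$. It takes the values $\vec K(-1/g_j)=\vec c_jN_j/g_j^{d-2}$. Let $G_*$ be the maximum of $|\vec G|$ on $[0,1/g_+]$, so that $|\vec K|\le2^dG_*$ on this interval. By Chebyshev's inequality, a polynomial of degree $m$ that is bounded by 1 on $[-1,1]$ is bounded by $(2|y|)^m$ at any real $|y|\ge1$. After rescaling, the point $z=-1/g_j$ has $|y|=1+2g_+/g_j\le3g_+/g_j$. Applying the inequality to the component of $\vec K$ along $\vec c_j$ gives
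\begin{equation}
|\vec c_j|\le4\,(12g_+)^{d-2}\,G_*/|N_j| .
\end{equation}
Summing over $j$ yields $G_*\ge\M/[4(12g_+)^{d-2}]$, which is Eq.~(\ref{eq:lower}).

\subsection{Binary collisions at zero range}

We use the Bethe-Peierls method for Rabi-coupled atoms (see, e.g., Ref.~\cite{Bleu2025} for the corresponding two-body problem). For relative momentum $k<\kappa_0$, the excited dressed channels are closed, with decay constant $\kappa=(\kappa_0^2-k^2)^{1/2}$. The reduced radial wave function at distance $\varrho$ is
\begin{equation}
\ket{\Phi(\varrho)}=\frac{\sin(k\varrho+\delta_L)}{\sin\delta_L}\ket{\bar L}+e^{-\kappa\varrho}\ket c ,
\end{equation}
where $\ket c$ lies on ladder $L$ and is orthogonal to $\ket{\bar L}$. With $\hat a=\sum_ja_j\ket j\!\bra j$, the contact condition $\ket{\Phi'(0)}=-\hat a^{-1}\ket{\Phi(0)}$ becomes
\begin{equation}
(\hat a^{-1}-\kappa)\ket{\Phi(0)}=-(k\cot\delta_L+\kappa)\ket{\bar L}.
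\end{equation}
We solve for $\ket{\Phi(0)}$ and use $\braket{\bar L|\Phi(0)}=1$. With $z=\kappa_0-\kappa$, the amplitude $f_L=(k\cot\delta_L-ik)^{-1}$ is
\begin{equation}
f_L=\frac{-1}{Y_L^{-1}+\kappa+ik},\qquad Y_L=\sum_{j\in L}\frac{p_j\,\tilde a_j}{1+z\tilde a_j},
\end{equation}
where the sum runs over the levels of $\ket{\bar L}$. For the weights (\ref{eq:code}) built from the $\tilde a_j$, with constant $\tilde\M$, a partial-fraction decomposition in $z$ gives
\begin{equation}
Y_1-Y_0=\frac{\tilde\M\,z^{d-2}}{\prod_j(1+z\tilde a_j)} .
\end{equation}
By the assumption on $\kappa_0$, all $\tilde a_j$ have the same sign. At $k=0$, $Y_L^{-1}$ is then a weighted harmonic mean of the $1/a_j-\kappa_0$. The dressed inverse scattering length $Y_L^{-1}+\kappa_0$ therefore lies between the extreme values of $1/a_j$ and is nonzero. Since $z=k^2/2\kappa_0+O(k^4)$, Eq.~(\ref{eq:amp}) follows.

In a dilute thermal gas, the coherence decays with the cross section $2\pi|f_1-f_0|^2$ \cite{Hornberger2007}, while the elastic cross section is $4\pi|f_L|^2$. Their ratio tends to $\frac12(\delta a/a)^2$ for a bare qubit. For the dressed qubit it is proportional to $k^{4(d-2)}$, which gives $T^{2d-4}$ after thermal averaging at low temperature.

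\subsection{Parameters of the table}

We take $\nexp$, $T$, $\tau_{\mathrm{el}}$ and the two scattering lengths from Ref.~\cite{Schmidt2018}, and use the Born relation $g=2\pi\hbar^2a/\mu$ with $\mu=52.5\,$u. This gives $\Emf=h\times1.66\,$kHz, $k_BT=h\times6.25\,$kHz, $\eta=0.0537$ and $\lambda=0.0131$. Then $\zeta^2=7.2\times10^{-4}$ for $d=4$ and $\zeta^2=1.23\times10^{-7}$ for $d=6$. For $\Delta=h\times200\,$kHz and $t\ge1\,$ms one has $\theta<h\times10^{-9}\,$Hz, which changes the bound by less than 1\%. Without this term, the right side of Eq.~(\ref{eq:main}) equals $\zeta^2t\times1285\,\mathrm{s}^{-1}$.

\end{document}
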